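\documentclass[a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Asing}{\overline{A}_{\mathrm{sing}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}

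\begin{document}

\title{Simple modules of affine and labelled diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple modules of the affine (annular) Brauer, rook-Brauer and partition algebras, for all loop parameters and over every algebraically closed field. We express their dimensions through those for the ordinary Brauer, walled Brauer and partition algebras, which makes them explicit in characteristic zero. More generally, we do this for all finite-dimensional simple modules of Brauer algebras with strands labelled by an arbitrary algebra with involution and trace. The main step is that the Brauer algebras of a symmetric algebra without simple blocks are products of matrix algebras over wreath products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper computes the simple modules of diagram algebras whose strands may both cross and wind.

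\subsection{Diagram algebras}

Listing the simple modules of a diagram algebra is usually a formal matter: they are the heads of the cell modules. Finding their dimensions is much harder, since it means finding the ranks of infinitely many Gram matrices. In characteristic zero this was done by Martin for the partition and Brauer algebras \cite{Ma1,Ma2}, see also \cite{CO}. For the walled Brauer algebras it was done by Cox--De Visscher and Brundan--Stroppel \cite{CD,BS}. In both Brauer cases the answer involves parabolic Kazhdan--Lusztig polynomials.

\subsection{Affine diagram algebras}

For diagrams on a cylinder the model result is the work of Graham--Lehrer on the affine Temperley--Lieb algebra \cite{GL}. He--Tubbenhauer \cite{HT} defined affine versions of all the classical diagram algebras, and classified the simple modules in the planar and rook cases.

The Brauer, rook-Brauer and partition cases are different. A cup can now wind arbitrarily often, so the cell modules are infinite-dimensional. For these three families \cite{HT} constructs simple modules by inflation from finite-dimensional quotients, and computes the dimensions of the cell modules of those quotients. This leaves open what the other simple modules are, which of them are finite-dimensional, and how large any of them is.

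\subsection{What we do}

We answer these questions, allowing a separate parameter for every winding type of closed component. Section~\ref{S:def} has the definitions.

In Section~\ref{S:Br} we replace windings by labels in \emph{any} algebra $A$ with an involution and a trace. The cylinder is the case $A=k[t^{\pm1}]$. Other group algebras give diagrams in other manifolds.
\begin{enumerate}
\item Theorem~\ref{T:main} constructs every finite-dimensional simple module of every such Brauer algebra and gives its dimension. There is no finiteness, commutativity or semisimplicity assumption on $A$. Each module is a product of classical factors and one factor which is a whole cell module.
\item The last factor comes from Theorem~\ref{T:sing}. If $A$ is finite-dimensional, its trace is nondegenerate, and none of its blocks is a matrix algebra, then \emph{all} Gram matrices are invertible. This holds for every number of strands and in every characteristic.
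\item On the cylinder there is a dichotomy, Theorem~\ref{T:aBr}. If the loop values satisfy a linear recurrence, then all simple modules are finite-dimensional, and the dimensions are read off from the roots of the recurrence and the loop values. Otherwise all cell modules are simple. The rook-Brauer case follows.
\end{enumerate}

In Section~\ref{S:Pa} we treat the affine partition algebras. Here the cells are indexed by $\Z$-sets, and infinite-dimensional simple modules occur for all parameters. Theorem~\ref{T:aPa} gives the dimension of every simple module.

In positive characteristic our formulas are reductions to the ordinary diagram algebras. The ordinary problem is a special case of ours, and we do not solve it. We also do not treat the periodic variants of \cite{HT}.

\section{Affine and labelled diagram algebras}\label{S:def}

We fix an algebraically closed field $k$ of characteristic $p\ge0$. A module over a $k$-linear category is a $k$-linear functor to vector spaces. Modules may be infinite-dimensional.

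\subsection{Definitions}

\begin{Definition}
A \textbf{traced algebra} is a unital $k$-algebra $A$ with a $k$-linear anti-involution $*$ and a linear form $\tr$ such that $\tr(ab)=\tr(ba)$ and $\tr(a^*)=\tr(a)$.

The category $\B(A)$ has objects $0,1,2,\dots$. Its morphisms are spanned by Brauer diagrams with oriented strands labelled by elements of $A$. Diagrams are linear in each label, and reversing a strand applies $*$ to its label. In a composite, labels along a strand are multiplied, and a closed loop with label $a$ is replaced by $\tr(a)$. We write $Br_m(A)=\End(m)$. These are the $A$-Brauer algebras of \cite{GG}.
\end{Definition}

\begin{Definition}
Let $\boldsymbol\delta=(\delta_0,\delta_1,\dots)$ be a sequence in $k$. The \textbf{affine Brauer algebra} $aBr_m(\boldsymbol\delta)$ of \cite{GH} is $Br_m(A)$ for
\[
A=k[t^{\pm1}],\qquad t^*=t^{-1},\qquad \tr(t^i)=\delta_{|i|}.
\]
In the \textbf{affine rook-Brauer} category and algebras $aRoBr_m(\boldsymbol\delta,\kappa)$ we also allow singletons, drawn as strands ending in a dot. Such a strand forgets its winding, and a closed path between two dots is replaced by $\kappa\in k$.
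\end{Definition}

All $\Z$-sets in this paper have finitely many orbits. The possible orbits are $C_d=\Z/d\Z$ for $d\ge0$. We write $[m]=\{1,\dots,m\}$.

\begin{Definition}
Let $\boldsymbol\beta=(\beta_0,\beta_1,\dots)$ be a sequence in $k$. The category $\mathcal P(\boldsymbol\beta)$ has the $\Z$-sets as objects. A diagram from $X$ to $Y$ is an invariant set partition of $X\sqcup Y$. Equivalently, it is an isomorphism class of jointly surjective equivariant maps $X\to R\leftarrow Y$. The diagrams form a basis of $\Hom(X,Y)$. To compose, form the pushout and replace by $\beta_d$ each orbit $C_d$ that is not met by the source or the target.

The \textbf{affine partition algebra} is $aPa_m(\boldsymbol\beta)=\End(\Z\times[m])$. We write $V(m)=V(\Z\times[m])$ for a module $V$.
\end{Definition}

\subsection{Relations to the literature}

Setting all parameters equal to $\beta$ gives the algebras $aBr_m(\beta)$, $aRoBr_m(\beta)$ and $aPa_m(\beta)$ of \cite{HT}. For $\beta=1$ these are monoid algebras. Giving non-contractible loops a second value is another specialization.

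Cui \cite{Cu} described the cell filtration of $aBr_m(\boldsymbol\delta)$, and Geetha--Goodman \cite{GG} proved that $Br_m(A)$ is cellular for cyclic cellular $A$. The closest earlier result on dimensions is that of Bowman--Cox--De Visscher \cite{BCD}. For the semisimple algebra $A=kC_r$ in characteristic zero, they reduce the decomposition numbers to the Brauer and walled Brauer cases. Lemma~\ref{L:red}(b) is the general form of their idempotent truncation.

The link between recurrences and finite-dimensionality is familiar for state spaces of topological theories with defects \cite{Kh,IK}. Theorem~\ref{T:sing} has a Lie-theoretic analog in the irreducibility criterion for Verma modules of truncated current algebras \cite{Wi}. Projective and non-projective simple modules of a Frobenius algebra also play different roles for affine wreath product algebras \cite{Sa}.

Partition categories for wreath products are studied in \cite{Kn,Mo,NS}. In the diagrams of \cite{NS} the group permutes the blocks freely, whereas our blocks have arbitrary stabilizers. The M\"obius idempotents in Section~\ref{S:Pa} are those of Knop \cite{Kn}.

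\subsection{Cell modules}

We recall the standard classification of simple modules, cf.\ \cite{SS,TV}, in a form that permits infinite top sets.

Consider a $k$-linear category with one object chosen in each isomorphism class, and a well-founded partial order on these objects. Suppose we have subalgebras $H_P\subset\End(P)$, right $H_P$-submodules $U(P,X)\subset\Hom(P,X)$ and left $H_P$-submodules $D(X,P)\subset\Hom(X,P)$. We call the category \textbf{triangular} if $U(P,X)$ and $D(X,P)$ vanish unless $P\le X$, both equal $H_P$ for $X=P$, and composition gives isomorphisms
\begin{equation}\label{E:tri}
\bigoplus_P U(P,Y)\otimes_{H_P}D(X,P)\cong\Hom(X,Y).
\end{equation}
By induction on $X'$, a morphism that factors through $X'$ lies in the summands with $P\le X'$. Hence the quotient of $\Hom(P,X)$ by the morphisms factoring through objects $<P$ is $U(P,X)$. For an $H_P$-module $M$, this defines the \textbf{cell module} and its \textbf{radical}:
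\[
\Delta(M)(X)=U(P,X)\otimes_{H_P}M,\qquad
\rad(X)=\{v\in\Delta(M)(X)\mid D(X,P)v=0\}.
\]
The radical is the largest submodule vanishing at $P$. Put $L(M)=\Delta(M)/\rad$.

\begin{Lemma}\label{L:tri}
\leavevmode
\begin{enumerate}
\item The $L(M)$, for all $P$ and all simple $H_P$-modules $M$, form a complete irredundant list of simple modules. Moreover, $L(M)$ is the only simple module with value $M$ at $P$ that vanishes on objects $<P$.
\item For each $X$, the nonzero $L(M)(X)$ form a complete irredundant list of simple $\End(X)$-modules.
\end{enumerate}
\end{Lemma}

\begin{proof}
In any linear category, evaluation at $X$ is a bijection from the simple modules that are nonzero at $X$ to the simple $\End(X)$-modules, cf.\ \cite[\S6.2]{Gr}. So (a) implies (b).

If $M$ is simple, then each nonzero vector of $M$ generates $\Delta(M)$, so $L(M)$ is simple. It determines $P$ as the least object where it is nonzero. Conversely, let $L$ be simple and let $P$ be minimal with $L(P)\ne0$. Then $\End(P)$ acts on $L(P)$ through its quotient $H_P$. The bijection above gives $L\cong L(M)$ for $M=L(P)$.
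\end{proof}

The category $\B(A)$ is triangular for the usual order, with $H_\ell=A\wr S_\ell=A^{\otimes\ell}\rtimes S_\ell$. Here $U(\ell,m)$ and $D(m,\ell)$ are spanned by the diagrams with $\ell$ through strands. The same holds for the affine rook-Brauer category.

\begin{Notation}
The \textbf{dimension series} of a module $V$ is
\[
F(V;x)=\sum_{m\ge0}\dim V(m)\frac{x^m}{m!}.
\]
Its coefficients lie in $[0,\infty]$, and $0\cdot\infty=0$. All partitions of integers are $p$-regular (no condition if $p=0$). For a partition $\nu$, let $D^\nu$ be the simple $kS_{|\nu|}$-module and put $E_\nu(x)=\dim D^\nu\cdot x^{|\nu|}/|\nu|!$.
\end{Notation}

\section{Representation theory of Brauer type}\label{S:Br}

Here we compute the simple modules of $\B(A)$, and then specialize to the cylinder.

\subsection{Wreath products and the classical cases}

Let $\Irr(A)$ be the set of finite-dimensional simple $A$-modules, and write $d_S=\dim S$. Let $\lambda$ be a finitely supported function from $\Irr(A)$ to partitions, and put $|\lambda|=\sum_S|\lambda(S)|$. We write $M(\lambda)$ for the $A\wr S_{|\lambda|}$-module induced from
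\[
\bigotimes_S\big(S^{\otimes|\lambda(S)|}\otimes D^{\lambda(S)}\big).
\]
It is well known that these are exactly the finite-dimensional simple modules of the wreath products. Indeed, such a module factors through $A'\wr S_\ell$ for a finite-dimensional quotient $A'$ of $A$. The radical of $A'$ generates a nilpotent ideal, so we may take $A'$ semisimple. Morita theory then reduces the claim to symmetric groups. We put $\Delta(\lambda)=\Delta(M(\lambda))$ and $L(\lambda)=L(M(\lambda))$.

\begin{Notation}\label{N:cl}
For $A=k$ and $\tr(1)=\delta$ we get the ordinary Brauer category. We write $O_\delta(\nu;x)$ for the dimension series of its simple module $L(\nu)$.

For $A=k\times k$ with $(a,b)^*=(b,a)$ and $\tr(a,b)=\delta(a+b)$, we write $W_\delta(\nu,\nu';x)$ for the dimension series of $L(\nu,\nu')$. The two primitive idempotents of $A$ orient the strands. Thus
\[
W_\delta(\nu,\nu';x)=\sum_{r,s}\dim L_{r,s}(\nu,\nu')\frac{x^{r+s}}{r!\,s!},
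\]
where $L_{r,s}(\nu,\nu')$ is the corresponding simple module of the walled Brauer algebra $B_{r,s}(\delta)$, or zero if there is none. Note that $O_0(\emptyset;x)=W_0(\emptyset,\emptyset;x)=1$.
\end{Notation}

\subsection{Three reductions}

\begin{Lemma}\label{L:red}
Below, $M$, $M_1$ and $M_2$ are finite-dimensional simple modules of wreath products.
\begin{enumerate}
\item Let $K\subset\ker\tr$ be a $*$-stable ideal. The simple $\B(A/K)$-module $L(M)$ pulls back to the simple $\B(A)$-module $L(M)$.
\item Let $A=A_1\times A_2$ with $*$-stable factors. Let $M$ be induced from $M_1\otimes M_2$, where $M_i$ is an $A_i\wr S_{\ell_i}$-module. Then
\[
L(M)(m)\cong\bigoplus_{I\subset[m]}L(M_1)(|I|)\otimes L(M_2)(m-|I|).
\]
In particular, the dimension series multiply.
\item Let $(B,\tr)$ be a traced algebra. Let $S\neq0$ be a finite-dimensional space with a nondegenerate $\epsilon$-symmetric form, $\epsilon=\pm1$. Give $A=\End(S)\otimes B$ the product involution and the trace $\Tr\otimes\tr$. If $L(M)$ is a simple module of $\B(B,\epsilon\tr)$ with $M$ in degree $\ell$, then $m\mapsto S^{\otimes m}\otimes L(M)(m)$ is the simple $\B(A)$-module attached to $S^{\otimes\ell}\otimes M$. Here the action of $S_\ell$ is twisted by the sign if $\epsilon=-1$.
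\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:tri}, it is enough to produce a simple module with the correct lowest nonzero space.

(a). The functor $\B(A)\to\B(A/K)$ is full and bijective on objects, so pullback preserves simplicity.

(b). Labelling each strand by $1_{A_1}$ or $1_{A_2}$ splits the object $m$ into summands indexed by $I\subset[m]$. No strand joins vertices of different colors. So the morphisms between these summands are those of $\B(A_1)\otimes\B(A_2)$, and the two categories have the same modules. The outer tensor product of $L(M_1)$ and $L(M_2)$ is simple by the density theorem, since $\End L(M_i)=\End M_i=k$.

(c). Let cups and caps act on tensor powers of $S$ by the form, and crossings by $\epsilon$ times the flip. This assigns a linear map to every diagram labelled by $\End(S)$. The assignment respects composition, with a loop labelled $a$ having the value $\epsilon\Tr(a)$. For a fixed underlying diagram, it is a linear bijection from the space of labellings to $\Hom(S^{\otimes m},S^{\otimes n})$. Applying it to the first tensor factor of each label gives isomorphisms
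\[
\Hom_{\B(A)}(m,n)\cong\Hom(S^{\otimes m},S^{\otimes n})\otimes\Hom_{\B(B,\epsilon\tr)}(m,n).
\]
They respect composition because $\epsilon\Tr(a)\cdot\epsilon\tr(b)=\Tr(a)\tr(b)$. The claim follows.
\end{proof}

\subsection{Nondegenerate Gram forms}

These reductions handle semisimple $A$. We now show that, away from the semisimple part, the Gram forms do not degenerate at all. The trace is called \textbf{nondegenerate} if $\tr(aA)=0$ implies $a=0$.

\begin{Theorem}\label{T:sing}
Let $A$ be finite-dimensional with nondegenerate trace, and suppose that no block of $A$ is a matrix algebra. Then $\Delta(M)=L(M)$ for every simple $M$, and
\[
Br_m(A)\cong\prod_{\ell+2r=m}\Mat_{N(\ell,r)}(A\wr S_\ell),\qquad
N(\ell,r)=\frac{m!}{\ell!\,r!}\Big(\frac{\dim A}{2}\Big)^{r}.
\]
\end{Theorem}

\begin{proof}
Let $J$ be the Jacobson radical of $A$. Its powers are $*$-stable. Write $\perp$ for orthogonals under $(a,b)\mapsto\tr(ab)$.

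We first show that $J^\perp\subset J$. By nondegeneracy, $J^\perp$ is an ideal with $JJ^\perp=J^\perp J=0$. Suppose that its image in $A/J$ is nonzero. The identity element of this image lifts to an idempotent $e\in J^\perp$. For $a\in A$ we have $ea-ae\in J$, so $e$ kills $ea-ae$ on both sides. This gives $ea=eae=ae$. Thus $eA$ is a direct factor of $A$ with radical $eJ=0$, contrary to the hypothesis.

Choose a basis $(b_i)$ of $A$ containing a basis of every power of $J$. The \emph{weight} $w_i\ge0$ is the largest $j$ with $b_i\in J^j$. Let $(c_i)$ be the dual basis, and give $c_i$ the weight $w_i$ as well. Then
\begin{equation}\label{E:dual}
\tr(c_iJ^{w_i+1})=0,\qquad\text{and}\qquad w_i=0\ \Rightarrow\ c_i\in J^\perp\subset J.
\end{equation}

Fix $m=\ell+2r$. Let $\mathcal T$ be the set of diagrams in $U(\ell,m)$ whose through strands have label $1$ and do not cross each other, and whose cups point right and have labels $b_i$. It is a right $H_\ell$-basis of size $N(\ell,r)$. Let $w(T)$ be the total weight of the labels of $T\in\mathcal T$. Let $T^\vee$ be the mirror image of $T$ with each $b_i$ replaced by $c_i$. We orient its caps so that closing a cup $b$ with a cap $c$ gives $\tr(bc)$. The $T^\vee$ form a left $H_\ell$-basis of $D(m,\ell)$.

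The Gram matrix $G$ has entries $G(T',T)\in H_\ell$, given by $T'^\vee\circ T$ modulo diagrams with fewer through strands. Let $\mathfrak J\subset H_\ell$ be the nilpotent ideal generated by labels in $J$.

If $T$ and $T'$ have the same underlying diagram, then $G(T',T)$ is $1$ for $T=T'$ and $0$ otherwise. Suppose that the underlying diagrams differ and $G(T',T)\notin\mathfrak J$. We claim that $w(T)<w(T')$.

Every component of $T'^\vee\circ T$ is a through strand or a loop. It contains some number $s$ of cups of $T$, and equally many caps of $T'^\vee$. Let $u$ and $u'$ be the total weights of these cups and caps.
\begin{itemize}
\item Consider a through strand with $s\ge1$. None of its labels lies in $J$. So its cups have weight zero, and its caps have positive weight by \eqref{E:dual}. Hence $u<u'$.
\item Consider a loop, and single out a cap $c_i$ on it. Let $z$ be the number of its other caps that have weight zero. The product of all the other labels lies in $J^{u+z}$. The loop has nonzero value, so \eqref{E:dual} gives $u+z\le w_i\le u'$. If $s\ge2$, then a second cap makes either $z>0$ or $w_i<u'$. Hence $u\le u'$, with strict inequality if $s\ge2$.
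\end{itemize}
Since the underlying diagrams differ, there is a through strand with $s\ge1$ or a loop with $s\ge2$. Summing over the components proves the claim.

Thus $G$ is unitriangular modulo $\mathfrak J$, and hence invertible. The radical of $\Delta(M)(m)=M^{\mathcal T}$ is the kernel of $G$, so it vanishes.

Finally, filter $Br_m(A)$ by the number of through strands. The layer for $\ell$ is the space of $\mathcal T\times\mathcal T$ matrices over $H_\ell$ with product $(X,Y)\mapsto XGY$. So it is a unital algebra isomorphic to $\Mat_{|\mathcal T|}(H_\ell)$. An ideal with its own identity element is a direct factor, so the filtration splits.
\end{proof}

A different argument works in infinite dimension. Recall that $A$ is \emph{residually finite-dimensional} if its ideals of finite codimension intersect in zero.

\begin{Proposition}\label{P:inf}
Let $A$ be prime, infinite-dimensional and residually finite-dimensional, with nondegenerate trace. Then $\Delta(\lambda)=L(\lambda)$ for all $\lambda$.
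\end{Proposition}

\begin{proof}
Put $M=M(\lambda)$ and $\ell=|\lambda|$, and let $0\ne v\in\Delta(M)(\ell+2r)$. Write $v=\sum_Tv_T$, where $T$ runs over the ways to place $r$ cups. Then all $v_T$ lie in $X^{\otimes r}\otimes M$ for some finite-dimensional $*$-stable subspace $X\subset A$. Fix $T$ and linear forms $\phi_1,\dots,\phi_r$ on $X$ such that
\[
v_0=(\phi_1\otimes\dots\otimes\phi_r\otimes\mathrm{id})(v_T)\ne0.
\]

There is a $*$-stable ideal $K$ of finite codimension such that $K\cap X=0$ and a label in $K$ on any strand kills $M$. We have $K\ne0$. If $\tr(uK)=0$, then $uK=0$ by nondegeneracy, and $u=0$ by primeness. Therefore every linear form on a finite-dimensional subspace of $A$ is $u\mapsto\tr(uy)$ for some $y\in K$.

We choose $y_1,\dots,y_r\in K$ in turn. Let $Y_i$ be the span of the products
\[
x_1z_1x_2\cdots z_{s-1}x_s,\qquad 2\le s\le r,\quad x_a\in X,\quad z_a\in\{y_j,y_j^*\mid j<i\}.
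\]
This is a finite-dimensional subspace of $K$, so $X\cap Y_i=0$. Choose $y_i$ such that $u\mapsto\tr(uy_i)$ is $\phi_i$ on $X$ and zero on $Y_i$.

Apply to $v$ the mirror image of $T$ with caps labelled $y_1,\dots,y_r$. The term $v_T$ gives $v_0$. For $T'\ne T$ the composite loses a through strand, or has a through strand containing a cap, or has a loop containing at least two caps. The first two cases give zero at once. In the third, read the loop starting from the cap of largest index $i$. Its value lies in $\tr(Y_iy_i)=0$. So $v$ is sent to $v_0\ne0$, and $v$ is not in the radical.
\end{proof}

\subsection{Simple modules}

Let $A$ be any traced algebra. Put
\[
I_A=\{a\in A\mid\tr(aA)=0\},\qquad\overline A=A/I_A.
\]
Then $I_A$ is a $*$-stable ideal and the trace on $\overline A$ is nondegenerate.

For $S\in\Irr(A)$, let $S^\vee$ be the dual space with $A$ acting through $*$. If $S\cong S^\vee$, then $*$ induces on $\End(S)$ the adjoint for an $\epsilon_S$-symmetric form, with $\epsilon_S=\pm1$. We take $\epsilon_S=1$ if $p=2$. Define $\lambda'(S)$ by $D^{\lambda'(S)}=D^{\lambda(S)}$ if $\epsilon_S=1$, and $D^{\lambda'(S)}=D^{\lambda(S)}\otimes\mathrm{sgn}$ otherwise.

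\begin{Definition}
Suppose $\dim\overline A<\infty$. Let $\Asing$ be the product of those blocks of $\overline A$ that are not matrix algebras. We call $S\in\Irr(A)$ \textbf{singular} if it is an $\Asing$-module, and \textbf{regular} otherwise.

Let $S$ be regular. If $\End(S)$ is a block of $\overline A$, define $\delta(S)\in k$ by $\tr=\delta(S)\Tr$ on this block. If $S$ is not an $\overline A$-module, put $\delta(S)=0$.
\end{Definition}

\begin{Theorem}\label{T:main}
Let $A$ be any traced algebra.
\begin{enumerate}
\item The simple $Br_m(A)$-modules are the $L(M)(m)$, where $M$ is a simple $A\wr S_\ell$-module and $m-\ell\in2\Z_{\ge0}$. The case $\ell=0<m$ is omitted if $\tr=0$.
\item Such a module is finite-dimensional if and only if $M=M(\lambda)$ for some $\lambda$, and either $\ell=m$ or $\dim\overline A<\infty$. For $\ell=m$ it equals $M$.
\item If $\dim\overline A<\infty$, then
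\begin{align*}
F(L(\lambda);x)={}&\exp\Big(\dim\Asing\cdot\frac{x^2}{2}\Big)\prod_{S\ \mathrm{singular}}E_{\lambda(S)}(d_Sx)\\
&\times\prod_{\substack{S\ \mathrm{regular}\\S\cong S^\vee}}O_{\epsilon_S\delta(S)}\big(\lambda'(S);d_Sx\big)
\prod_{\substack{\{S,S^\vee\}\ \mathrm{regular}\\S\not\cong S^\vee}}W_{\delta(S)}\big(\lambda(S),\lambda(S^\vee);d_Sx\big).
\end{align*}
Almost all factors equal $1$. The formula comes from a factorization of the module $L(\lambda)$ in the sense of Lemma~\ref{L:red}.
\end{enumerate}
\end{Theorem}

\begin{proof}
(c). Let $\Sigma$ be the finite set of $S\in\Irr(A)$ that are not $\overline A$-modules and have $\lambda(S)\ne\emptyset$ or $\lambda(S^\vee)\ne\emptyset$. Let $K$ be the intersection of $I_A$ with the annihilators of the $S\in\Sigma$. These ideals are pairwise comaximal, and $K$ is $*$-stable. Hence
\[
A/K\cong\overline A\times\prod_{S\in\Sigma}\End(S),
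\]
and the trace vanishes on the factors indexed by $\Sigma$. By Lemma~\ref{L:red}(a) we may replace $A$ by $A/K$.

This algebra is a product of $*$-stable factors of three kinds: $\Asing$, algebras $\End(S)$ with $S\cong S^\vee$, and algebras $\End(S)\times\End(S^\vee)$ whose two factors are exchanged by $*$. By Lemma~\ref{L:red}(b) we may treat them separately.

For $\Asing$ the simple module is the cell module, by Theorem~\ref{T:sing}. Its dimension in degree $\ell+2r$ is $N(\ell,r)\dim M$, which gives the first line. For the second kind, apply Lemma~\ref{L:red}(c) with $B=k$. A factor of the third kind is isomorphic to $\End(S)\otimes(k\times k)$, with any nondegenerate symmetric form on $S$. So Lemma~\ref{L:red}(c) applies again.

(a) and (b). If $1\le n\le m$ have the same parity, a zigzag makes $n$ a retract of $m$. Hence $L(M)(n)$ embeds in $L(M)(m)$.

Next, place a cup labelled $a$ beside a nonzero $v\in M$. A cap labelled $b$ sends this vector to $\tr(ab)v$. Hence $\dim L(M)(\ell+2)\ge\dim\overline A$.

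If $\ell=0$ and $\tr=0$, then the radical is everything in positive degree. These observations, Lemma~\ref{L:tri} and (c) give (a) and (b).
\end{proof}

\subsection{The affine Brauer and rook-Brauer algebras}

Let $A=k[t^{\pm1}]$. Then $\Irr(A)=k^\times$ and $z^\vee=z^{-1}$. The algebra $A\wr S_\ell$ is a finite module over a finitely generated central subalgebra. So all its simple modules are finite-dimensional, and they are the $M(\lambda)$.

Call $\boldsymbol\delta$ \textbf{recurrent} if the two-sided sequence $(\delta_{|i|})_{i\in\Z}$ satisfies a nontrivial linear recurrence with constant coefficients. This says that $I_A\ne0$. In this case write
\[
I_A=(f),\qquad f=\prod_{z\in k^\times}(t-z)^{r_z}.
\]
If $r_z=0$, put $c_z=0$. If $r_z=1$, put $c_z=\tr(f_z)/f_z(z)$, where $f_z=f/(t-z)$. Thus $c_z$ is the coefficient of $z^i$ in the solution of the recurrence.

\begin{Theorem}\label{T:aBr}
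The simple $aBr_m(\boldsymbol\delta)$-modules are the $L(\lambda)(m)$, where $\lambda$ is a finitely supported function from $k^\times$ to partitions and $m-|\lambda|\in2\Z_{\ge0}$. The empty function is omitted if $m>0$ and $\boldsymbol\delta=0$.
\begin{enumerate}
\item If $\boldsymbol\delta$ is not recurrent, then $L(\lambda)=\Delta(\lambda)$ for all $\lambda$. In particular, $L(\lambda)(m)$ is infinite-dimensional when $|\lambda|<m$.
\item If $\boldsymbol\delta$ is recurrent, then all simple modules are finite-dimensional, and
\[
F(L(\lambda);x)=\prod_{r_z\ge2}e^{r_zx^2/2}E_{\lambda(z)}(x)
\prod_{\substack{r_z\le1\\z^2=1}}O_{c_z}(\lambda(z);x)
\prod_{\substack{\{z,z^{-1}\}\\r_z\le1,\ z^2\ne1}}W_{c_z}(\lambda(z),\lambda(z^{-1});x).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The list comes from Theorem~\ref{T:main}(a), and (a) is Proposition~\ref{P:inf}. In (b), the blocks of $\overline A$ are the $k[t]/(t-z)^{r_z}$ with $r_z\ge1$. If $r_z=1$, the block idempotent is $f_z/f_z(z)$. Now apply Theorem~\ref{T:main}(c).
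\end{proof}

\begin{Example}
For the algebra $aBr_m(\beta)$ of \cite{HT}, no $z$ is singular, $c_1=\beta$, and all other $c_z$ vanish. So Brauer and walled Brauer algebras at parameter zero appear for every value of $\beta$.

Take $p=0$ and $\beta=1$, and let $\lambda$ be a single box at $z\ne\pm1$. We have $O_1(\emptyset;x)=\cosh x$. The Gram matrix for $L_{r+1,r}((1),\emptyset)$ at parameter zero is multiplication by the sum of all long cycles on $kS_{r+1}$. This element is nonzero exactly on the hook representations, so its rank is $\sum_j\binom rj^2=\binom{2r}r$, cf.\ \cite{RS}. For odd $m$, the affine Brauer monoid thus has a one-parameter family of simple modules of dimension
\[
\sum_r\binom m{2r+1}\binom{2r+1}r\binom{2r}r=1,\ 9,\ 125,\ 2177,\dots\qquad(m=1,3,5,7,\dots).
\]
\end{Example}

\begin{Theorem}\label{T:rook}
The simple $aRoBr_m(\boldsymbol\delta,\kappa)$-modules are the nonzero $L^{\mathrm{ro}}(\lambda)(m)$, where $\lambda$ is a finitely supported function from $k^\times$ to partitions. Write $L_{\boldsymbol\delta}(\lambda)$ for the module in Theorem~\ref{T:aBr}, and $\boldsymbol\delta-1=(\delta_i-1)_{i\ge0}$. Then
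\[
F(L^{\mathrm{ro}}(\lambda);x)=
\begin{cases}
e^x\,F(L_{\boldsymbol\delta-1}(\lambda);x)&\kappa\ne0,\\
F(L_{\boldsymbol\delta}(\lambda);x)&\kappa=0.
\end{cases}
\]
\end{Theorem}

\begin{proof}
The first statement is Lemma~\ref{L:tri}. If $\kappa=0$, then the diagrams containing a singleton span an ideal. The quotient is the affine Brauer category, and we pull back its simple modules.

For $\kappa\ne0$ we argue as in the ordinary case \cite{MM}. Let $e\in\End(1)$ be $\kappa^{-1}$ times the diagram with two singletons. It is an idempotent whose image is isomorphic to the object $0$, and it slides past cups, caps, crossings and windings. So the object $m$ is a sum of $\binom mj$ copies of $X_j=\mathrm{im}\,(1-e)^{\otimes j}$, for $0\le j\le m$.

As $1-e$ kills singletons, $\Hom(X_i,X_j)$ is spanned by the projections of the affine Brauer diagrams. These are independent, since projecting only adds diagrams with singletons. A projected loop of winding $n$ has the value $\delta_{|n|}-1$. Hence the $X_j$ form the affine Brauer category for $\boldsymbol\delta-1$, and the formula follows.
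\end{proof}

\section{Representation theory of partition type}\label{S:Pa}

We turn to $\mathcal P(\boldsymbol\beta)$. The new feature is that a through block can wind around the cylinder and meet itself.

\subsection{Cells}

Write $P\le X$ if $P$ embeds in a quotient of $X$. Consider the triple consisting of the number of orbits, the number of infinite orbits, and the number of points in finite orbits. It drops lexicographically on passing to a proper subset or a proper quotient. So $\le$ is a well-founded order on isomorphism classes.

Let $U(P,X)$ be spanned by the diagrams $P\hookrightarrow R\twoheadleftarrow X$, and $D(X,P)$ by their mirror images. Put $H_P=k\Aut(P)$. A diagram $X\to R\leftarrow Y$ factors as in \eqref{E:tri} through the intersection $P$ of the two images, uniquely up to $\Aut(P)$. So $\mathcal P(\boldsymbol\beta)$ is triangular.

For $P=\bigsqcup_dC_d\times[\ell_d]$ we have $\Aut(P)=\prod_dC_d\wr S_{\ell_d}$. By Lemma~\ref{L:tri}, the simple modules $L(\lambda)$ are therefore indexed by the finitely supported functions
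\[
\lambda\colon\{(d,z)\mid d\ge0,\ z\in k^\times,\ z^d=1\}\longrightarrow\{\text{partitions}\}.
\]
For the rest of this section we fix $\lambda$. We put $\ell_d=\sum_z|\lambda(d,z)|$ and $\ell=\sum_d\ell_d$. We write $P$, $M$, $\Delta$ and $L$ for the corresponding $\Z$-set, $\Aut(P)$-module, cell module and simple module.

\begin{Remark}
The cell data given in \cite{HT} account for the free $\Z$-sets $P$. The other $P$ are needed as well. For example, the diagram in $aPa_1$ with a single block is a non-invertible idempotent with $P=C_1$.
\end{Remark}

\subsection{Simple modules}

Define $\gamma_d\in k$ for $d\ge1$ by $\beta_d=\sum_{e\mid d}\gamma_e$. Call $\boldsymbol\beta$ \textbf{of finite level} if there is $N\ge1$ with $\beta_d=\beta_{\gcd(d,N)}$ for all $d\ge0$. Every multiple of $N$ then has the same property.

Define the power series $\Pi_\theta(\nu;y)$ by requiring that $\Pi_\theta(\nu;e^x-1)$ is the dimension series of the simple module $L(\nu)$ of the ordinary partition category with parameter $\theta$. For $d\ge1$ put $n_d=\sum_{z\ne1}|\lambda(d,z)|$ and
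\[
\Phi_d(y)=\prod_{z\ne1}E_{\lambda(d,z)}(y)\cdot
\begin{cases}
\Pi_{\gamma_d/d-n_d}(\lambda(d,1);y)&d\ne0\text{ in }k,\\
e^yE_{\lambda(d,1)}(y)&d=0\text{ in }k,\ \gamma_d\ne0,\\
E_{\lambda(d,1)}(y)&d=0\text{ in }k,\ \gamma_d=0.
\end{cases}
\]
Note that $\Phi_d=1$ if $\ell_d=0$ and $\gamma_d=0$.

\begin{Theorem}\label{T:aPa}
The simple $aPa_m(\boldsymbol\beta)$-modules are the $L(\lambda)(m)$ with $\ell\le m$. The case $\ell=0<m$ is omitted if $\boldsymbol\beta=0$.
\begin{enumerate}
\item We have $\dim L(\lambda)(\ell)=\ell!\prod_{d,z}\dim D^{\lambda(d,z)}/|\lambda(d,z)|!$.
\item If $\ell_0>0$, then $L(\lambda)(m)$ is infinite-dimensional for all $m>\ell$.
\item If $\ell_0=0$, then
\[
F(L(\lambda);x)=\Theta(x)\prod_{d\ge1}\Phi_d\Big(\frac{e^{dx}-1}{d}\Big),
\]
where the product is expanded with coefficients in $[0,\infty]$. Here $\Theta=1$ if $\boldsymbol\beta$ is of finite level, and $\Theta=1+x+\infty x^2+\infty x^3+\cdots$ otherwise.
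\end{enumerate}
In particular, for $m\ge\ell+2$ the module $L(\lambda)(m)$ is finite-dimensional if and only if $\ell_0=0$ and $\boldsymbol\beta$ is of finite level.
\end{Theorem}

The proof cuts $L(m)$ into finite-dimensional pieces, one for each quotient of $\Z\times[m]$. A quotient $R$ of a $\Z$-set $X$ gives an idempotent $e_R=(X\to R\leftarrow X)$. We have $e_Re_{R'}=e_{R\vee R'}$, where $R\vee R'$ is the pushout. Also $e_RL(X)\cong L(R)$, compatibly with further quotients. Put
\[
L^\circ(X)=L(X)\Big/\sum_{R\ne X}e_RL(X).
\]
A diagram $P\hookrightarrow R\twoheadleftarrow X$ is fixed by $e_R$. So $L^\circ(X)=0$ unless $P$ embeds in $X$. Moreover $L^\circ(P)=M$.

\begin{Lemma}\label{L:filt}
We have $\dim L(X)=\sum_R\dim L^\circ(R)$, where $R$ runs over the quotients of $X$.
\end{Lemma}

\begin{proof}
Well-order the quotients so that each one comes after its proper quotients. Put $V=L(X)$, and let $V_{<R}$ be the sum of the $e_{R'}V$ with $R'$ before $R$. These subspaces define a filtration whose layer at $R$ is $e_RV/(e_RV\cap V_{<R})$. The idempotents commute, so
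\[
e_RV\cap V_{<R}=e_RV_{<R}=\sum_{R'\text{ before }R}e_{R\vee R'}V.
\]
The $R\vee R'$ occurring here are exactly the proper quotients of $R$. So the layer is $L^\circ(R)$.
\end{proof}

Now suppose that $P$ and $Q=\bigsqcup_{d\ge1}C_d\times[q_d]$ are finite, and put $\iota=\prod_{R\ne Q}(1-e_R)$. An embedding $i\colon P\to Q$ defines a diagram in $U(P,Q)$, with mirror image $i^\star$.

\begin{Lemma}\label{L:gram}
Let $i,j\colon P\to Q$ be embeddings. Suppose that $iP\cup jP$ has $u_d$ orbits of type $C_d$, and that $iP\setminus jP$ has $h$ orbits. Modulo morphisms factoring through objects $<P$,
\[
j^\star\iota\,i\equiv(-1)^h\prod_{d\ge1}\prod_{s=u_d}^{q_d-1}(\gamma_d-ds)\cdot\sum_gg.
\]
The sum is over those $g\in\Aut(P)$ with $jg=i$ on $i^{-1}(jP)$.
\end{Lemma}

\begin{proof}
Choose $N\ge1$ acting trivially on $Q$. The coefficients on both sides are integer polynomials in the $\gamma_d$ with $d\mid N$. So it suffices to work over $\mathbb Q$ with $\gamma_d=da_d$ for large integers $a_d$.

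Put $\Omega=\bigsqcup_{d\mid N}C_d\times[a_d]$. For $d\mid N$ there are exactly $\beta_d$ equivariant maps $C_d\to\Omega$. We therefore get a module over the full subcategory of $\Z/N\Z$-sets, as follows. Its value at $X$ has the equivariant maps $X\to\Omega$ as a basis. A diagram $X\to R\leftarrow Y$ acts by the indicator matrix of the pairs $(\phi,\psi)$ such that $\phi\sqcup\psi$ factors through $R$.

Let $x_R$ be the indicator matrix of the pairs that factor through an \emph{injection} $R\to\Omega$. The diagram $R$ acts by $\sum x_{R'}$, summed over the quotients $R'$ of $R$. For $X=Y=P$ and large $a_d$, the $x_R$ are nonzero and have disjoint supports. So $\End(P)$ acts faithfully.

The idempotent $\iota$ projects onto the injective maps $Q\to\Omega$. Hence $j^\star\iota i$ acts by $c\,x_{R_0}$. Here $R_0$ is the diagram $P\to iP\cup jP\leftarrow P$, and $c$ is the number of ways to extend an injection $iP\cup jP\to\Omega$ to an injection of $Q$. This number is the double product in the statement.

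Now expand $x_{R_0}$ in diagrams by M\"obius inversion. The quotients of $R_0$ that are automorphisms are the stated $g$. Each is obtained by gluing the $h$ orbits of $iP\setminus jP$ isomorphically to those of $jP\setminus iP$. The interval between $R_0$ and $g$ is the Boolean lattice on these $h$ gluings, so its M\"obius function is $(-1)^h$.
\end{proof}

\begin{Lemma}\label{L:fin}
If $P$ and $Q$ are finite, then $\dim L^\circ(Q)=\prod_{d\ge1}q_d!\,[y^{q_d}]\Phi_d(y)$, where the square brackets extract a coefficient.
\end{Lemma}

\begin{proof}
We have $L^\circ(Q)\cong\iota L(Q)$. The idempotent $\iota$ kills every diagram in $U(P,Q)$ or $D(Q,P)$ that involves a proper quotient of $Q$. So $\dim L^\circ(Q)$ is the rank of the block matrix $(j^\star\iota i)$ acting on copies of $M$. Here $i$ and $j$ run over the embeddings modulo $\Aut(P)$.

By Lemma~\ref{L:gram}, this matrix is a tensor product over $d$. Fix $d$, and write $q=q_d$, $n=n_d$ and $\nu=\lambda(d,1)$. The factor for $d$ acts on
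\[
\bigoplus_{(I_z)}\ \bigotimes_zD^{\lambda(d,z)}.
\]
The sum is over families of disjoint subsets $I_z\subset[q]$ with $|I_z|=|\lambda(d,z)|$. Rotating an orbit indexed by $I_z$ acts by $z$.

The sum over $g$ in Lemma~\ref{L:gram} includes a sum over all rotations of each orbit in $iP\setminus jP$. This acts by $1+z+\dots+z^{d-1}$, which is $d$ for $z=1$ and $0$ otherwise. So the matrix preserves the sets $I_z$ with $z\ne1$. It is therefore a direct sum of
\[
\frac{q!}{(q-n)!}\prod_{z\ne1}\frac{\dim D^{\lambda(d,z)}}{|\lambda(d,z)|!}
\]
copies of one matrix $G$. This matrix acts on copies of $D^\nu$ indexed by the subsets $I\subset[q-n]$ of size $|\nu|$. With $h=|I\setminus I'|$, its blocks are
\[
G(I',I)=(-d)^h\prod_{s=|\nu|+h}^{q-n-1}(\gamma_d-dn-ds)\cdot\sum_\sigma\sigma,
\]
where $\sigma$ runs over the bijections $I\to I'$ fixing $I\cap I'$ pointwise.

Suppose $d=0$ in $k$. Then $G$ is the scalar $\gamma_d^{\,q-n-|\nu|}$, with $0^0=1$. This gives the last two cases of $\Phi_d$.

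Write $G_\theta(q)$ for the matrix $G$ with $d=1$, $n=0$ and $\gamma_1=\theta$. The ordinary partition category consists of the trivial $\Z$-sets. Applying the above and Lemma~\ref{L:filt} to it shows that $\Pi_\theta(\nu;y)=\sum_q\operatorname{rank}G_\theta(q)\,y^q/q!$. If $d\ne0$ in $k$, then
\[
G=d^{\,q-n-|\nu|}\,G_{\gamma_d/d-n}(q-n),
\]
which gives the first case.
\end{proof}

\begin{Lemma}\label{L:infty}
Let $P$ be finite. If $\boldsymbol\beta$ is of finite level, then $L^\circ(Q)=0$ for every infinite $Q$. Otherwise $\dim L^\circ(P\sqcup C_0)=\dim M$.
\end{Lemma}

\begin{proof}
Suppose that $\boldsymbol\beta$ has finite level, and choose $N$ so that it also acts trivially on $P$. Let $R=Q/N\Z$, which is a proper quotient. Insert $e_R$ between a diagram in $U(P,Q)$ and a diagram in $D(Q,P)$. This divides their pushout by $N\Z$. The orbits meeting a copy of $P$ do not change, and any other orbit $C_d$ becomes $C_{\gcd(d,N)}$. So the composite is unchanged. Hence $e_R$ is the identity on $L(Q)$, and $L^\circ(Q)=0$.

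Suppose now that $\boldsymbol\beta$ is not of finite level. Put $Q=P\sqcup C_0$, and let $i\colon P\to Q$ be the inclusion. Then $\Delta(Q)=(i\otimes M)\oplus\Delta'$, where $\Delta'=\sum_{R\ne Q}e_R\Delta(Q)$. A proper quotient of $Q$ in which $P$ embeds is finite. So each vector of $\Delta'$ is fixed by $e_{P\sqcup C_N}$ for some $N\ge1$.

Assume that $i\otimes v\in\Delta'+\rad(Q)$. Then $(1-e_{P\sqcup C_N})(i\otimes v)$ lies in the radical for some $N$. The diagram $Q\twoheadrightarrow P\sqcup C_d\hookleftarrow P$ sends this vector to $(\beta_d-\beta_{\gcd(d,N)})v$. The scalar is nonzero for some $d$, so $v=0$. Thus $M\to L^\circ(Q)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:aPa}]
If $1\le\ell\le m$, then $P$ is a quotient, and hence a retract, of $\Z\times[m]$. If $\beta_d\ne0$, then the empty set is a retract of $C_d$. If $\ell=0<m$ and $\boldsymbol\beta=0$, then the radical is everything. So Lemma~\ref{L:tri} gives the list of simple modules.

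Let $N_m(Q)$ be the number of quotients of $\Z\times[m]$ isomorphic to $Q=\bigsqcup_{d\ge0}C_d\times[q_d]$. By Lemma~\ref{L:filt},
\[
\dim L(m)=\sum_QN_m(Q)\dim L^\circ(Q),
\]
summed over the isomorphism classes of $Q$ containing $P$.

Put $q=\sum_dq_d$. Then $N_m(Q)=0$ for $m<q$, and $N_q(Q)=q!/\prod_dq_d!$. If $q_0>0$ and $m>q$, then $N_m(Q)=\infty$, because two free orbits can be glued with any offset. Taking $Q=P$ proves (a) and (b).

For finite $Q$, we count the surjections onto $Q$ and divide by $|\Aut Q|$. This gives
\[
\sum_mN_m(Q)\frac{x^m}{m!}=\prod_{d\ge1}\frac1{q_d!}\Big(\frac{e^{dx}-1}d\Big)^{q_d}.
\]
By Lemma~\ref{L:fin}, the finite $Q$ therefore contribute the product over $d$ in (c).

By Lemma~\ref{L:infty}, nothing else contributes if $\boldsymbol\beta$ is of finite level. Otherwise $Q=P\sqcup C_0$ contributes $(\ell+1)\dim L(\ell)$ for $m=\ell+1$, and $\infty$ for $m\ge\ell+2$. No other infinite $Q$ occurs for $m\le\ell+1$. This is the factor $\Theta$.

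Finally, if $\boldsymbol\beta$ has finite level $N$, then $\gamma_d=0$ for $d\nmid N$. So almost all $\Phi_d$ equal $1$, and the last statement follows.
\end{proof}

\begin{Example}
For the algebra $aPa_m(\beta)$ of \cite{HT} we have $N=1$, $\gamma_1=\beta$, and $\gamma_d=0$ for $d>1$.

Take $p=0$ and $\beta=1$, and let $\lambda$ be a single box at $(d,z)$ with $d\ge2$ and $z\ne1$. The matrices $G_\theta(q)$ give $\Pi_1(\emptyset;y)=1+y$ and $\Pi_{-1}(\emptyset;y)=e^y$. Hence
\[
F(L(\lambda);x)=e^x\cdot\frac{e^{dx}-1}d\cdot\exp\Big(\frac{e^{dx}-1}d\Big),\qquad\dim L(\lambda)(2)=d+4.
\]
So on two strands the affine partition monoid already has finite-dimensional simple modules of unbounded dimension. A box at $(0,z)$ gives an infinite-dimensional one.
\end{Example}

\end{document}
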